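\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Joint measurability and the most incompatible\\ pairs of quantum observables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any two observables of a $d$-level quantum system have joint
measurability degree at least $(d+2\sqrt2)/(2d+2\sqrt2)$. The bound is sharp
for every even $d$, and the extremal pairs are the direct sums of unbiased qubit
measurements.
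\end{abstract}

\tableofcontents

\section{Introduction}

Two quantum observables, given by positive operator valued measures (POVMs)
$A=(A_i)$ and $B=(B_j)$, are \emph{jointly measurable} if
\begin{equation}\label{eq-joint}
A_i=\sum_j G_{ij}\,,\qquad B_j=\sum_i G_{ij}
\end{equation}
for some POVM $(G_{ij})$. Any two observables acquire this property once they are
mixed with enough noise. This paper is about the least amount of noise that suffices for
all pairs of observables on a Hilbert space of a given dimension $d$. We find it
exactly when $d$ is even, and up to $O(d^{-2})$ when $d$ is odd.

The noise in question is of the simplest kind. With probability $\lambda$ the
apparatus reports the true outcome, and otherwise it reports a random outcome whose
law does not depend on the state. The largest $\lambda$ for which such noisy
versions of $A$ and $B$ can be jointly measurable is the \emph{joint measurability
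degree} $j(A,B)$. It is never below $1/2$, and it equals $1/2$ for position and
momentum. Heinosaari, Schultz, Toigo and Ziman \cite{HSTZ}, who proved the latter fact,
left open the problem of finding the smallest degree $j_d$ which occurs in dimension $d$.
The problem is restated in the survey \cite{HMZ}.

Our main result is the inequality
\begin{equation}\label{eq-eta}
j(A,B)\ \geq\ \eta_d:=\frac12\left(1+\frac{\sqrt2}{d+\sqrt2}\right),
\end{equation}
valid for all POVMs on $\C^d$, with any number of outcomes
(see Theorem \ref{thm-main}\,(I) below). For finitely many outcomes, equality holds
precisely when $\C^d$ splits into orthogonal planes on each of which $A$ and $B$ are
unbiased rank-one measurements (Theorem \ref{thm-main}\,(II)). Hence $j_d=\eta_d$ for
even $d$, while $\eta_d<j_d\leq\eta_{d-1}$ for odd $d$, and so
\begin{equation}\label{eq-asympt}
j_d=\frac12+\frac{1}{\sqrt2\,d}+O(d^{-2})\,.
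\end{equation}
We also allow different noise levels for $A$ and $B$, and obtain the whole
trade-off curve in even dimensions.

Here is the idea of the proof. We do not construct a joint measurement. Instead, we
study the obstructions to its existence given by convex duality, and bring them to a
normal form which we call a \emph{witness} (see Section \ref{sec-wit}). A witness
carries two numbers $r$ and $r'$, which are the prices it assigns to the noise in $A$ and
in $B$. The Cauchy-Schwarz inequality gives the uncertainty-type relation $rr'\geq 1$,
and this reproduces the known bound coming from approximate cloning. The sharp
relation turns out to be $rr'\geq2$. The extra factor appears because the relevant operators
have both a positive and a negative eigenvalue, and a POVM has to resolve the identity
in both of these directions.

Let us place this among earlier results. Unsharp joint measurements of two spin
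components were analyzed by Busch \cite{Busch}. The joint measurability region was
introduced by Busch, Heinosaari, Schultz and Stevens \cite{BHSS} as a way to compare
physical theories. For two Fourier conjugate bases, Carmeli, Heinosaari and Toigo
\cite{CHT12} computed the degree $\frac12(1+\frac1{1+\sqrt d})$, and cloning yields
$j_d\geq\frac12(1+\frac1{1+d})$, see \cite{HSTZ}. The closest work is that of
Designolle, Farkas and Kaniewski \cite{DFK}, where $j(A,B)$ is called the
probabilistic incompatibility robustness. They proved
\begin{equation}\label{eq-DFK}
j_d\geq\frac{d-2+\sqrt{d^2+4d-4}}{4(d-1)}=\frac12+\frac1{2d}+O(d^{-2})\,,
\end{equation}
which is sharp for $d=2$. They also discovered that mutually unbiased bases are not
the most incompatible pairs in higher dimensions. The number $\eta_d$, and the idea of
reaching it by embedding unbiased qubit bases into a larger space, are theirs. What is new
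here is the matching lower bound, the region, and the description of the extremal pairs.
As far as we know, \eqref{eq-DFK} has remained the best lower bound; the
sum-of-squares construction of Designolle \cite{Des} recovers it for pairs. Inequality
\eqref{eq-eta} improves it for every $d\geq3$. For instance, \eqref{eq-DFK} gives
$j_4\geq0.6076\ldots$, whereas $j_4=0.6306\ldots$ Related extremal problems, with
arbitrary POVMs as noise or with a prescribed number of outcomes, are treated in
\cite{DFK,DF} and \cite{BN,BEKMN}, respectively.

\section{Joint measurability regions}\label{sec-reg}

Throughout, $H$ is a complex Hilbert space of dimension $d\geq2$, and the inner product
is linear in the first variable. For a Hermitian operator $X$ and a vector $v$ we
abbreviate $X[v]:=\ip{Xv}{v}$. The orthogonal projector onto a unit vector $v$ is
denoted by $P_v$. A \emph{POVM} on $H$ is a finite family of non-negative operators,
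called \emph{effects}, which add up to $\id$. Zero effects are allowed.

\begin{defin}[\cite{BHSS,HSTZ}]\label{def-region}
The \emph{joint measurability region} $J(A,B)$ of two POVMs is the set of all
$(\lambda,\mu)\in[0,1]^2$ for which there exist probability vectors $\pi,\pi'$ such
that the POVMs
\begin{equation}\label{eq-noisy}
\big(\lambda A_i+(1-\lambda)\pi_i\id\big)_i\quad\text{and}\quad
\big(\mu B_j+(1-\mu)\pi'_j\id\big)_j
\end{equation}
are jointly measurable. The \emph{joint measurability degree} is
$$j(A,B):=\max\{\lambda:(\lambda,\lambda)\in J(A,B)\}\,.$$
We set $J_d:=\bigcap J(A,B)$ and $j_d:=\inf j(A,B)$, where $(A,B)$ runs over all pairs
of POVMs on $H$.
\end{defin}

The region $J(A,B)$ is compact. It contains the triangle $\{\lambda+\mu\leq1\}$, as one
sees by taking
$G_{ij}=\lambda\pi'_jA_i+\mu\pi_iB_j+(1-\lambda-\mu)\pi_i\pi'_j\id$.

\begin{rem}\label{rem-few}
In the definition of $J_d$ it suffices to consider POVMs with $d^2$ outcomes.
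Indeed, the condition $(\lambda,\mu)\in J(A,B)$ is convex in $A$ and in $B$, so it is enough
to check it on extreme POVMs. The non-zero effects of an extreme POVM are linearly
independent, since a relation $\sum c_iA_i=0$ gives the POVMs $((1\pm tc_i)A_i)_i$ for small $t$.
Hence there are at most $d^2$ of them. Finally, appending zero effects preserves the condition.
\end{rem}

\begin{rem}\label{rem-many}
Allowing POVMs on standard Borel spaces does not change $J_d$ or $j_d$ either.
Up to a Borel isomorphism, such a space is compact metric. Push $A$ and $B$ forward by Borel
maps with finite range which converge uniformly to the identity. For
$(\lambda,\mu)\in J_d$ we get a sequence of noise laws and joint POVMs. A weak-$*$ limit
point of this sequence provides noise laws and a joint POVM for $A$ and $B$ themselves.
\end{rem}

\section{Witnesses and their excesses}\label{sec-wit}

Linear functionals which detect incompatibility are a standard tool, see
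\cite{CHT19,DFK}. We use them in the following special form.

\begin{defin}\label{def-wit}
A \emph{witness} for a pair of POVMs $(A,B)$ consists of non-negative operators
$Z_i$, $Z'_j$ and a Hermitian operator $W$ such that
\begin{itemize}
\item[(W1)] {\bf (orthogonality)} $Z_iA_i=0$ and $Z'_jB_j=0$ for all $i,j$\,;
\item[(W2)] {\bf (domination)} $Z_i+Z'_j\geq W$ for all $i,j$\,;
\item[(W3)] {\bf (normalization)} $\tr W=d$\,.
\end{itemize}
The \emph{excesses} of the witness are
$$r:=\max_i\tr Z_i-\tr W\,,\qquad r':=\max_j\tr Z'_j-\tr W\,.$$
\end{defin}

Properties (W1) and (W2) alone imply that the excesses are non-negative, because
\begin{equation}\label{eq-nonneg}
\tr Z_i-\tr W=\sum_j\tr\big((Z_i+Z'_j-W)B_j\big)\geq0\,.
\end{equation}
A witness confines the joint measurability region to a half-plane. If $G$ is a joint POVM
for \eqref{eq-noisy}, then
$$d\leq\sum_{i,j}\tr\big((Z_i+Z'_j)G_{ij}\big)\leq(1-\lambda)(d+r)+(1-\mu)(d+r')\,.$$
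In other words,
\begin{equation}\label{eq-halfplane}
d(\lambda+\mu-1)\leq(1-\lambda)r+(1-\mu)r'\quad\text{for all }(\lambda,\mu)\in J(A,B)\,.
\end{equation}
Thus small excesses mean strong incompatibility.

\begin{exam}\label{exam-mub}
Let $A$ and $B$ be the measurements in two mutually unbiased bases. Then
$\|A_i+B_j\|=1+d^{-1/2}$. With $z=(1-d^{-1/2})^{-1}$, the operators
$Z_i=z(\id-A_i)$, $Z'_j=z(\id-B_j)$ and $W=\id$ form a witness with $r=r'=\sqrt d$.
\end{exam}

\begin{defin}\label{def-block}
We call $(A,B)$ a \emph{sum of unbiased qubit pairs} if $H$ is an orthogonal sum of
complex two-dimensional subspaces (planes) in such a way that
\begin{itemize}
\item each non-zero effect of $A$ or $B$ has rank one, and its range lies in one of the planes;
\item $|\ip ab|^2=1/2$ whenever $a$ and $b$ are unit vectors in the same plane which span
the ranges of an effect of $A$ and of an effect of $B$, respectively.
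\end{itemize}
\end{defin}

Such pairs exist exactly when $d$ is even: take two mutually unbiased bases in each plane.

\begin{exam}\label{exam-block}
A sum of unbiased qubit pairs has a witness with any prescribed excesses $r,r'>0$
satisfying $rr'=2$. Put $W=\id$. If the range of $A_i$ is spanned by a unit vector $a$
in the plane $V$, let $Z_i$ be $(r+2)(\id-P_a)$ on $V$ and $\id$ on $V^\perp$. If
$A_i=0$, let $Z_i=\id$. Define $Z'_j$ in the same way using $r'$.

All these operators preserve each plane, so (W2) can be checked plane by plane. It is
obvious where one of the two summands equals $\id$. In the remaining case the sum is
$(r+2)(\id-P_a)+(r'+2)(\id-P_b)$ on $V$. Its trace is $r+r'+4$ and its determinant is
$(r+2)(r'+2)/2=r+r'+3$, so its eigenvalues are $1$ and $r+r'+3$.
\end{exam}

No witness does better than this one.

\begin{thm}\label{thm-product}
The excesses of every witness satisfy $rr'\geq2$. If a pair $(A,B)$ has a witness with
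$rr'=2$, then it is a sum of unbiased qubit pairs.
\end{thm}

We postpone the proof to Section \ref{sec-product}.

\section{The most incompatible pairs}\label{sec-main}

Consider the region
$$K_d:=\Big\{(\lambda,\mu)\in[0,1]^2\;:\;
d(\lambda+\mu-1)\leq\sqrt{8(1-\lambda)(1-\mu)}\Big\}\,,$$
and let $\Gamma_d$ be the arc of those points of the open square $(0,1)^2$ where equality holds.
This arc meets the diagonal at $(\eta_d,\eta_d)$, with $\eta_d$ as in \eqref{eq-eta}.

\begin{thm}\label{thm-main}
Let $A$ and $B$ be POVMs on a Hilbert space of dimension $d\geq2$.
\begin{itemize}
\item[\textup{(I)}] We have $K_d\subset J(A,B)$. In particular, $j(A,B)\geq\eta_d$.
\item[\textup{(II)}] If $(A,B)$ is a sum of unbiased qubit pairs, then $J(A,B)=K_d$.
Otherwise, the arc $\Gamma_d$ lies in the interior of $J(A,B)$, and in particular
$j(A,B)>\eta_d$.
\item[\textup{(III)}] If $d$ is even, then $J_d=K_d$ and $j_d=\eta_d$. If $d$ is odd, then
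$K_d\subsetneq J_d\subset K_{d-1}$ and $\eta_d<j_d\leq\eta_{d-1}$.
\end{itemize}
\end{thm}

We deduce this from Theorem \ref{thm-product} in the next section. By Remark
\ref{rem-many}, statements (I) and (III) also cover observables with continuous outcomes,
which is the setting of \cite{HSTZ}.

\begin{rem}
The region $K_2$ is the quarter disc $\lambda^2+\mu^2\leq1$ of \cite{Busch,BHSS}. As
$d\to\infty$, the regions $K_d$ shrink to the triangle $\lambda+\mu\leq1$. Statement (II)
shows that a pair which is extremal at a single point of $\Gamma_d$ is extremal along
the whole arc.
\end{rem}

\begin{rem}
Extremal pairs need not be projective. On a plane, the second condition of Definition
\ref{def-block} says that the Bloch vectors of $A$ are perpendicular to those of $B$.
For example, $A$ may measure the spin along the vertical axis, while $B$ is an arbitrary
rank-one POVM with horizontal Bloch vectors.
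\end{rem}

\section{Proof of the main theorem}\label{sec-proof}

We need the optimality conditions of quantum decision theory \cite{Holevo,YKL}, which are an
instance of semidefinite duality. They state that if $X_1,\dots,X_n$ are Hermitian operators
and a POVM $(\tilde A_i)$ minimizes $\sum_i\tr(X_i\tilde A_i)$ among POVMs with $n$
outcomes, then there is a Hermitian operator $\Lambda$ with
\begin{equation}\label{eq-YKL}
X_i-\Lambda\geq0\,,\qquad (X_i-\Lambda)\tilde A_i=0\qquad\text{for all }i\,.
\end{equation}
They lead to the following converse of \eqref{eq-halfplane}, in which the pair is
allowed to change.

\begin{lemma}\label{lem-dual}
Let $(\lambda,\mu)\in[0,1]^2\setminus J(A,B)$. Then there exist POVMs $\tilde A,\tilde B$
with the same outcome sets as $A,B$, and a witness for $(\tilde A,\tilde B)$, such that
\begin{multline}\label{eq-dual}
\lambda\sum_i\tr(Z_iA_i)+\mu\sum_j\tr(Z'_jB_j)\\
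+(1-\lambda)r+(1-\mu)r'<d(\lambda+\mu-1)\,.
\end{multline}
\end{lemma}

\begin{proof}
Note that $\lambda+\mu>1$. The pairs of marginals
$\big((\sum_jG_{ij})_i,(\sum_iG_{ij})_j\big)$ of arbitrary families $G_{ij}\geq0$ form a
convex cone. It is closed, since the marginals determine $\sum\tr G_{ij}$. By assumption,
this cone misses the compact convex set formed by the pairs \eqref{eq-noisy} as $\pi$ and $\pi'$
vary. Strict separation gives Hermitian operators $X_i,Y_j$ such that $X_i+Y_j\geq0$ for
all $i,j$ and
\begin{multline}\label{eq-sep}
\lambda\sum_i\tr(X_iA_i)+(1-\lambda)\max_i\tr X_i\\
+\mu\sum_j\tr(Y_jB_j)+(1-\mu)\max_j\tr Y_j<0\,.
\end{multline}
Choose $\tilde A,\Lambda$ as in \eqref{eq-YKL} for the family $(X_i)$, and
$\tilde B,\Lambda'$ likewise for $(Y_j)$. Put
$$Z_i:=X_i-\Lambda\,,\qquad Z'_j:=Y_j-\Lambda'\,,\qquad W:=-\Lambda-\Lambda'\,.$$
Then $Z_i,Z'_j\geq0$, and (W1), (W2) hold for $(\tilde A,\tilde B)$. Inequality
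\eqref{eq-sep} turns into \eqref{eq-dual} with $\tr W$ in place of $d$. Its left-hand
side is non-negative by \eqref{eq-nonneg}. Hence $\tr W>0$, and (W3) is achieved by
rescaling.
\end{proof}

\begin{lemma}\label{lem-limit}
Let $(A^n,B^n)\to(A,B)$ be a convergent sequence of pairs of POVMs with fixed outcome
sets. Suppose that the points $(\lambda_n,\mu_n)\in[0,1]^2\setminus J(A^n,B^n)$ converge to
a point $(\lambda,\mu)\in\Gamma_d$. Then $(A,B)$ is a sum of unbiased qubit pairs.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-dual} for each $n$. Since $\lambda,\mu<1$, the excesses stay bounded
by \eqref{eq-dual}, and so do the non-negative operators $Z_i,Z'_j$. By (W2) and (W3), the
operators $W$ are bounded as well. Pass to a limit along a subsequence. The limiting
operators satisfy (W2), (W3) and the non-strict version of \eqref{eq-dual}. Moreover
$rr'\geq2$ by Theorem \ref{thm-product}, so that
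\begin{multline*}
d(\lambda+\mu-1)=\sqrt{8(1-\lambda)(1-\mu)}\\
\leq2\sqrt{(1-\lambda)(1-\mu)rr'}\leq(1-\lambda)r+(1-\mu)r'\,.
\end{multline*}
Comparing with \eqref{eq-dual}, we get $rr'=2$ and $\tr(Z_iA_i)=\tr(Z'_jB_j)=0$ for all
$i,j$. The limit is therefore a witness for $(A,B)$ itself, and the equality case of Theorem
\ref{thm-product} applies.
\end{proof}

\medskip\noindent
{\sc Proof of (I):} If $(\lambda,\mu)\in[0,1]^2\setminus J(A,B)$, then Lemma
\ref{lem-dual} and Theorem \ref{thm-product} give
$$d(\lambda+\mu-1)>(1-\lambda)r+(1-\mu)r'\geq\sqrt{8(1-\lambda)(1-\mu)}\,.$$
Thus $(\lambda,\mu)\notin K_d$. \qed

\medskip\noindent
{\sc Proof of (II):} For a sum of unbiased qubit pairs, apply \eqref{eq-halfplane} to the
witnesses of Example \ref{exam-block}. The infimum of $(1-\lambda)r+2(1-\mu)/r$ over $r>0$
equals $\sqrt{8(1-\lambda)(1-\mu)}$. Hence $J(A,B)\subset K_d$, and equality follows from (I).
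The second assertion is Lemma \ref{lem-limit} for a constant sequence of pairs. \qed

\medskip\noindent
{\sc Proof of (III):} For even $d$ this follows from (I) and (II). Let $d$ be odd, and
suppose that some point of $\Gamma_d$ is a limit of points
$(\lambda_n,\mu_n)\notin J_d$. By Remark \ref{rem-few}, we have
$(\lambda_n,\mu_n)\notin J(A^n,B^n)$ for some POVMs with $d^2$ outcomes, and we may assume
that these converge. Lemma \ref{lem-limit} then splits $H$ into planes, which is impossible.
So $\Gamma_d$ lies in the interior of $J_d$. This gives $K_d\subsetneq J_d$ and $j_d>\eta_d$.

For the upper bounds, take a sum of unbiased qubit pairs on a hyperplane $H_0\subset H$,
and append to both POVMs the projector onto $H_0^\perp$. Call the resulting pair $(A,B)$.
Its compression to $H_0$ is a sum of unbiased qubit pairs, with one zero effect on
each side. Compressing joint POVMs to $H_0$ and using (II) in dimension $d-1$, we obtain
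$J(A,B)\subset K_{d-1}$. \qed

\section{The product of the excesses is at least two}\label{sec-product}

This section contains the proof of Theorem \ref{thm-product}. By a \emph{frame} we mean a
finite family of unit vectors $b\in H$, possibly with repetitions, together with weights
$\beta_b>0$ such that $\sum_b\beta_bP_b=\id$. Thus $\sum_b\beta_b=d$, and
$\sum_b\beta_bX[b]=\tr X$ for every Hermitian $X$.

The heart of the matter is an inequality for a single operator.

\begin{lemma}\label{lem-key}
Let $(b,\beta_b)$ be a frame, let $r\geq\sqrt2$, and let $R$ be a Hermitian operator with
\begin{equation}\label{eq-hyp}
\tr R\leq r\,,\qquad R\geq-\sqrt2\,\id\,,\qquad
R+5(\id-P_b)\geq0\quad\text{for all }b\,.
\end{equation}
Let $a$ be a unit vector, and let $\sigma_b\geq0$ be numbers such that
$|\ip{Ra}{b}|^2\leq R[b]\,\sigma_b$ for all $b$. Then
\begin{equation}\label{eq-key}
r\sum_b\beta_b\sigma_b\geq-4R[a]-2\,.
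\end{equation}
If equality holds, then $Ra=-a$, and for every $b$ either $|\ip ab|^2=1/2$, or
$\ip ab=0$ and $R[b]=\sigma_b=0$.
\end{lemma}

\begin{proof}
{\sc Step 1 (Choosing a test vector):} Put $\rho_b:=R[b]$ and
$s:=\sum_b\beta_b\sigma_b$. By \eqref{eq-hyp}, we have $\rho_b\geq0$ and
$\sum_b\beta_b\rho_b\leq r$. Write $R=R_+-R_-$ for the decomposition into positive and
negative parts, and set $m:=|R_-a|$. Then
\begin{equation}\label{eq-m}
m\geq R_-[a]\geq-R[a]\,.
\end{equation}
If $m=0$, inequality \eqref{eq-key} holds strictly. So assume $m>0$, and put
$$u:=\frac{R_-a}{m}\,,\qquad p_b:=|\ip bu|^2\,,\qquad D:=\sum_b\beta_bp_b\rho_b\,.$$
Note that $R_+u=0$ and $\sum_b\beta_bp_b=1$. Expanding $\ip{Ra}{u}=-m$ in the frame, we get
\begin{equation}\label{eq-CS}
m^2\leq\Big(\sum_b\beta_b\sqrt{\sigma_b}\sqrt{p_b\rho_b}\Big)^2\leq sD\,.
\end{equation}
In particular $D>0$. It remains to bound $D$ from above. The argument depends on the
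largest eigenvalue $\ell$ of $R$.

\medskip\noindent
{\sc Step 2 (The case $\ell\leq2$):} Here $R_+[b]\leq2(1-p_b)$. By the Cauchy-Schwarz
inequality and \eqref{eq-m},
$$R_-[b]\geq\frac{|\ip{R_-a}{b}|^2}{R_-[a]}\geq mp_b\,.$$
Hence $(2+m)p_b\leq2-\rho_b$. Apply Jensen's inequality, with the weights $\beta_bp_b$, to the
function $\rho/(2-\rho)$, which is convex on $[0,2)$. We obtain
$$r\geq\sum_{b:\,p_b>0}\beta_bp_b\,\frac{\rho_b}{p_b}
\geq(2+m)\sum_{b:\,p_b>0}\beta_bp_b\,\frac{\rho_b}{2-\rho_b}\geq\frac{(2+m)D}{2-D}\,.$$
Thus $D\leq2r/(2+m+r)$, and \eqref{eq-CS} yields
$$rs\geq\tfrac12m^2(2+m+r)=4m-2+2(m-1)^2+\tfrac12m^2(m+r-2)\,.$$
If $m>2-\sqrt2$, the last term is positive, so $rs>4m-2$. If $m\leq2-\sqrt2$, then
$rs>m^2\geq4m-2$. By \eqref{eq-m}, inequality \eqref{eq-key} holds strictly in both cases.

\medskip\noindent
{\sc Step 3 (A pointwise inequality for $\ell>2$):} Let $v$ be a unit eigenvector of $R$
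with eigenvalue $\ell$. It is orthogonal to $u$. Put
$$k:=\frac{\ell-1}{2}>\frac12\,,\qquad q_b:=|\ip bv|^2\,,\qquad
z:=Ru+u\,,\qquad\delta:=|z|\,.$$
We claim that for every $b$,
\begin{equation}\label{eq-Phi}
\Phi_b:=(1-2p_b)\rho_b-k(q_b-p_b)+\frac{\delta^2p_b}{\sqrt2}\geq0\,,
\end{equation}
and that $\Phi_b=0$ is possible only if $p_b=1/2$ or $p_b=\rho_b=0$.

Fix $b$ and drop it from the notation. Write $b=cu+c'v+w$ with $w$ orthogonal to $u$
and $v$, and set
$$\varepsilon:=1-2p\,,\qquad x:=|w|^2=1-p-q\,.$$
Then $q=\frac12+\frac\varepsilon2-x$ and
\begin{equation}\label{eq-Phi2}
\Phi=\varepsilon(\rho-k)+kx+\frac{\delta^2p}{\sqrt2}\,.
\end{equation}
Since $Rv=\ell v$ and $Ru=z-u$, we have
$$\rho=\ell q-p+R[w]+e=k+(k+1)\varepsilon-\big(\ell x-R[w]\big)+e\,,$$
where $e:=\operatorname{Re}\ip{z}{pu+2\bar cw}$. Now $|e|\leq\delta\sqrt{p(p+4x)}$, and
therefore
$$|\varepsilon e|\leq\frac{\delta^2p}{\sqrt2}+\frac{\varepsilon^2(p+4x)}{\sqrt8}\,.$$
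Substituting into \eqref{eq-Phi2}, we arrive at
\begin{equation}\label{eq-Phi3}
\Phi\geq\Big(k+1-\frac{p+4x}{\sqrt8}\Big)\varepsilon^2+kx
-\varepsilon\big(\ell x-R[w]\big)\,.
\end{equation}
Observe also that $0\leq\ell x-R[w]\leq(\ell+\sqrt2)x$. We distinguish four cases.

\smallskip\noindent
{\it Case 1: $\varepsilon\leq0$.} Then $p+4x\leq4-3p\leq5/2<\sqrt8$. So \eqref{eq-Phi3}
gives $\Phi\geq k(\varepsilon^2+x)\geq0$, and $\Phi=0$ forces $p=1/2$.

\smallskip\noindent
{\it Case 2: $\varepsilon>0$ and $q\leq1/2$.} The non-negative operator
$M:=R+5(\id-P_b)$ satisfies $M[b]=\rho$, $M[v]\leq\ell+5$ and
$\ip{Mb}{v}=\ell\ip bv$. Hence
$$\rho\geq\frac{\ell^2}{\ell+5}\,q\,,\qquad\text{where}\qquad
\frac{\ell^2}{\ell+5}-k=\frac{(\ell-2)^2+1}{2(\ell+5)}>0\,.$$
Thus $\rho\geq kq$, with equality only if $\rho=q=0$. It follows that
$$\Phi\geq(1-2p)kq-k(q-p)=kp(1-2q)\geq0\,,$$
and $\Phi=0$ forces $\rho=q=0$ and then $p=0$.

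\smallskip
In the two remaining cases $q>1/2$, that is, $0\leq x<\varepsilon/2$. We bound
$\Phi$ from below by an affine function $h(x)$ which is positive at both ends of the
interval $[0,\varepsilon/2]$. This gives $\Phi>0$.

\smallskip\noindent
{\it Case 3: $q>1/2$ and $\varepsilon\leq1/4$.} Then $p+4x\leq1$, and \eqref{eq-Phi3} gives
$$\Phi\geq h(x):=\big(k+\tfrac12\big)\varepsilon^2+kx-(\ell+\sqrt2)\varepsilon x\,.$$
Clearly $h(0)>0$. Since $\ell=2k+1$, we also have
$h(\varepsilon/2)=\frac\varepsilon2(k-\sqrt2\,\varepsilon)>0$.

\smallskip\noindent
{\it Case 4: $q>1/2$ and $\varepsilon>1/4$.} As $R\geq-\sqrt2\,\id$, we have
$\rho\geq\ell q-\sqrt2(1-q)$. By \eqref{eq-Phi2},
$$\Phi\geq h(x):=\varepsilon\Big((\ell+\sqrt2)\Big(\frac\varepsilon2-x\Big)
-\frac{\sqrt2-1}{2}\Big)+kx\,.$$
Here $h(0)=\frac\varepsilon2\big((\ell+\sqrt2)\varepsilon-(\sqrt2-1)\big)>0$ and
$h(\varepsilon/2)=\frac\varepsilon2\big(k-(\sqrt2-1)\big)>0$. The claim is proved.

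\medskip\noindent
{\sc Step 4 (Summation):} Since $\sum_b\beta_bp_b=\sum_b\beta_bq_b=1$, inequality
\eqref{eq-Phi} gives
\begin{equation}\label{eq-sum}
0\leq\sum_b\beta_b\Phi_b\leq r-2D+\frac{\delta^2}{\sqrt2}\,.
\end{equation}
As $r\geq\sqrt2$, we conclude that $2D\leq r(1+\delta^2/2)$. To estimate $\delta$, put
$y:=a-R_-a$. Then $mz=(\id-R_-)R_-a=R_-y$, and $\|R_-\|\leq\sqrt2$. Hence
$$m^2\delta^2\leq2|y|^2\,,\qquad\text{where}\qquad|y|^2=1-2R_-[a]+m^2\,.$$
Together with \eqref{eq-CS} this yields
\begin{equation}\label{eq-chain}
rs\geq\frac{rm^2}{D}\geq\frac{2m^2}{1+\delta^2/2}\geq2m^2-m^2\delta^2
\geq2m^2-2|y|^2=4R_-[a]-2\,,
\end{equation}
and \eqref{eq-key} follows from \eqref{eq-m}.

Suppose that equality holds in \eqref{eq-key}. By Steps 1 and 2 we have $m>0$ and
$\ell>2$, and all the inequalities in \eqref{eq-chain} are equalities. The third one gives
$\delta=0$, and then the fourth gives $y=0$. So $Ra=-a$ and $u=a$. The second one gives
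$2D=r$, whence all the $\Phi_b$ vanish by \eqref{eq-sum}. By Step 3, for each $b$ either
$p_b=1/2$ or $p_b=\rho_b=0$. Finally, the first one means equality in \eqref{eq-CS},
which forces $\sigma_b=0$ whenever $p_b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-product}]
Exchanging $A$ and $B$ if necessary, assume that $r'\leq r$. Assume also that $rr'\leq2$.
We have to show that $rr'=2$ and that $(A,B)$ is a sum of unbiased qubit pairs.

\medskip\noindent
{\sc Step 1 (A noise inequality):} Write each non-zero effect $A_i$ as a positive
combination of the projectors onto an orthonormal basis of its range. Taken together,
these vectors form a frame $(a,\alpha_a)$. If $a$ comes from $A_i$, put $Z_a:=Z_i$,
so that $Z_aa=0$ by (W1). In the same way $B$ gives a frame $(b,\beta_b)$ and operators
$Z'_b$ with $Z'_bb=0$. Set
$$R_a:=Z_a-W\,,\qquad R'_b:=Z'_b-W\,,\qquad N_{ab}:=Z_a+Z'_b-W\geq0\,.$$
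Then
\begin{equation}\label{eq-rel}
N_{ab}\,b=R_a\,b\,,\qquad N_{ab}\,a=R'_b\,a\,,\qquad R_a\,a=-Wa\,.
\end{equation}
So the non-negative numbers $\rho_{ab}:=N_{ab}[b]=R_a[b]$ and
$\sigma_{ab}:=N_{ab}[a]=R'_b[a]$ satisfy
\begin{equation}\label{eq-rows}
\sum_b\beta_b\rho_{ab}=\tr R_a\leq r\,,\qquad
\sum_a\alpha_a\sigma_{ab}=\tr R'_b\leq r'\,.
\end{equation}
The Cauchy-Schwarz inequality for the form $N_{ab}$ reads
\begin{equation}\label{eq-noise}
|\ip{Wa}{b}|^2=|\ip{R_aa}{b}|^2=|\ip{a}{N_{ab}\,b}|^2\leq\rho_{ab}\,\sigma_{ab}\,.
\end{equation}
This way of bounding a product of two noise terms from below is familiar from the noise
inequality for POVMs, see \cite{Janssens} and \cite[Lemma 5.1]{IKP}.

\medskip\noindent
{\sc Step 2 (Norm bounds):} Let $v$ be a unit vector. Expanding $W[v]$ in both frames and
using \eqref{eq-noise} and \eqref{eq-rows}, we get
\begin{align*}
|W[v]|&\leq\sum_{a,b}\alpha_a\beta_b\,|\ip va|\sqrt{\rho_{ab}}\;|\ip vb|\sqrt{\sigma_{ab}}\\
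&\leq\Big(r\sum_a\alpha_a|\ip va|^2\Big)^{1/2}\Big(r'\sum_b\beta_b|\ip vb|^2\Big)^{1/2}
=\sqrt{rr'}\,.
\end{align*}
Thus $\|W\|\leq\sqrt{rr'}\leq\sqrt2$. In particular,
\begin{equation}\label{eq-lower}
R_a\geq-W\geq-\sqrt2\,\id\,.
\end{equation}
Next, let $\nu:=\max_{a,b}\|N_{ab}\|$. Since $N_{ab}^2\leq\nu N_{ab}$, we have
$$\|R_a\|^2\leq\tr R_a^2=\sum_b\beta_b|N_{ab}\,b|^2\leq\nu r\,,$$
and similarly $\|R'_b\|^2\leq\nu r'$. From $N_{ab}=R_a+R'_b+W$ and $r'\leq r$ we obtain
$\nu\leq2\sqrt{\nu r}+r$, that is, $\sqrt\nu\leq(1+\sqrt2)\sqrt r$. Therefore
$$\|Z'_b\|\leq\|W\|+\sqrt{\nu r'}\leq(2+\sqrt2)\sqrt{rr'}\leq2+2\sqrt2<5\,.$$
As $Z'_bb=0$, this means that $Z'_b\leq5(\id-P_b)$, and so
\begin{equation}\label{eq-five}
R_a+5(\id-P_b)\geq N_{ab}\geq0\,.
\end{equation}

\medskip\noindent
{\sc Step 3 (Averaging):} Put $\bar r:=\max(r,\sqrt2)$. By
\eqref{eq-rows}--\eqref{eq-five}, Lemma \ref{lem-key} applies to the number $\bar r$, the
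operator $R_a$, the vector $a$ and the numbers $\sigma_{ab}$. It gives
\begin{equation}\label{eq-each}
\bar r\sum_b\beta_b\sigma_{ab}\geq4W[a]-2\qquad\text{for every }a\,.
\end{equation}
Multiply by $\alpha_a$ and sum over $a$. By \eqref{eq-rows} and (W3),
$$\bar r\,r'd\geq4\tr W-2d=2d\,.$$
If $r<\sqrt2$, this gives $r'\geq\sqrt2>r$, contrary to our assumption. Hence $\bar r=r$
and $rr'=2$. Moreover, \eqref{eq-each} is an equality for every $a$.

\medskip\noindent
{\sc Step 4 (Splitting into planes):} By the equality case of Lemma \ref{lem-key}, we have
$Wa=a$ for all $a$, so $W=\id$. Furthermore, for each pair $(a,b)$ either $|\ip ab|^2=1/2$,
in which case we write $a\sim b$, or $\ip ab=0$ and $\rho_{ab}=\sigma_{ab}=0$. In the second
case $R_ab=R'_ba=0$, by \eqref{eq-rel} and the non-negativity of $N_{ab}$.

Let $V_a$ be the range of $R_a$, and let $\Pi_a$ be the orthogonal projector onto it. Since
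$R_aa=-a$ and $\tr R_a\geq0$, the operator $R_a$ has a positive eigenvalue. So $a\in V_a$ and
$\dim V_a\geq2$. On the other hand, every $b$ with $a\not\sim b$ is orthogonal to $V_a$,
and hence
$$\dim V_a=\sum_{b:\,a\sim b}\beta_b|\Pi_ab|^2\leq\sum_{b:\,a\sim b}\beta_b
=2\sum_b\beta_b|\ip ab|^2=2\,.$$
Therefore $V_a$ is a plane, and the vectors $b$ with $a\sim b$ lie in it and span it. The
eigenvalue $-1$ of $R_a$ is simple, so $\ker Z_a$ is a line. By (W1), the non-zero effects
of $A$ have rank one.

The same reasoning applies to $B$ and to the range $V'_b$ of $R'_b$. If $a\sim b$, both
planes $V_a$ and $V'_b$ contain the linearly independent vectors $a$ and $b$, so they
coincide. Now take two vectors $a,a'$ of the first frame. If some $b$ satisfies $a\sim b$ and
$a'\sim b$, then $V_a=V'_b=V_{a'}$. Otherwise the vectors $b$ spanning $V_a$ are all
orthogonal to $V_{a'}$. Thus the distinct planes among the $V_a$ are mutually orthogonal.
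Every vector of either frame lies in one of them, so their sum is $H$. Finally, $a\sim b$ whenever
$b\in V_a$. This is the structure described in Definition \ref{def-block}.
\end{proof}

\section{Discussion and questions}\label{sec-disc}

\subsection{Steering with two settings}
Let $(S_i)$ and $(T_j)$ be two finite families of non-negative operators whose sums equal the
same state $\theta$ of rank $d\geq2$. As observed in \cite{UBGP}, conjugation by $\theta^{-1/2}$
turns them into POVMs on the range of $\theta$, and turns local hidden state models into joint POVMs. Theorem
\ref{thm-main} therefore provides, for each $(\lambda,\mu)\in K_d$, probability vectors
$\pi,\pi'$ such that the families
$$\big(\lambda S_i+(1-\lambda)\pi_i\theta\big)_i\quad\text{and}\quad
\big(\mu T_j+(1-\mu)\pi'_j\theta\big)_j$$
admit a common local hidden state model. For even $d$, no larger region has this property.

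\subsection{Odd dimensions}
For odd $d$ we have located $j_d$ in an interval of length $O(d^{-2})$, but we have not
determined it. Since the space cannot be filled with planes, every pair has a parity defect.
One can place this defect in a three-dimensional summand, but it might be cheaper to spread
it over a larger one.

\begin{question}
What is the value of $j_d$ for odd $d$? Is it attained by the direct sum of unbiased qubit
pairs and a single pair on $\C^3$?
\end{question}

\subsection{On the choice of the noise}
In Definition \ref{def-region} the laws $\pi$ and $\pi'$ may be adapted to the pair, and
our proof does not identify them. This freedom is the source of the maxima in
\eqref{eq-sep}, and through them of the norm bounds in Section \ref{sec-product}. The weaker
estimate \eqref{eq-DFK}, on the other hand, is known to hold with the \emph{depolarizing} noise
$\pi_i=\tr A_i/d$, $\pi'_j=\tr B_j/d$. For this noise the qubit embeddings of \cite{DFK}
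show that $\eta_d$ cannot be exceeded in any dimension, even or odd.

\begin{question}
Does Theorem \ref{thm-main}\,(I) remain true when the noise is required to be depolarizing?
\end{question}

The answer is positive if some finite group of unitaries permutes the effects of $A$
transitively, and also those of $B$. In that case, averaging a joint POVM over the group makes both
noise laws uniform.

\end{document}
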